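\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}

\begin{document}

\begin{center}
{\Large Adjusting for spatial confounding below the resolution of the map}\\\vspace{6pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Spectral adjustments for an unmeasured spatial confounder assume that confounding vanishes at high frequencies. They are often applied to totals over regions of fixed size, and on a regular lattice such data are known not to identify the causal effect. We show that aggregation by itself is not the obstacle. We give a necessary and sufficient condition for an arbitrary map to identify the point-level effect. The condition fails on every polygonal map with a minimum feature size. It holds when boundaries meander or corners vary freely at short distances, even if no region is small. For a class of random Voronoi maps with $n$ regions of comparable size, the minimax rate is $n^{-\gamma/(2\gamma+4\nu+9)}$, where $\nu$ is the smoothness of the treatment and $\gamma$ is the rate at which confounding decays. In particular, a small random displacement of the points of a lattice restores identification if and only if the lattice is rectangular. When the treatment is known at the point level we find the minimax risk, up to constants, for every map. The estimators achieve the same rates for Poisson counts, where they also remove ecological bias.
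\end{abstract}

\section{Introduction}\label{s:intro}

Many environmental and epidemiological studies estimate the effect of a treatment from data reported by county, district or census tract. Such studies face two difficulties. The regression may omit a spatially structured confounder (Clayton et al., 1993; Reich et al., 2006), and the effect operates at the point level while the data are regional totals (Gotway and Young, 2002). The usual remedy for the first difficulty is to rely on fine-scale variation in the treatment, which the second appears to remove. In this paper we determine when this variation can be recovered from areal data, and at what cost.

The role of scale in spatial confounding was described by Paciorek (2010), and it motivates the adjustments of Keller and Szpiro (2020) and Dupont et al.\ (2022). Guan et al.\ (2020) made it an identifying assumption: the regression of the confounder on the treatment at frequency $\omega$ tends to zero as $|\omega|\to\infty$. Woodward et al.\ (2024) interpret such methods as using fine-scale variation as an instrument. The theory is well developed when the resolution of the data increases. Datta and Stein (2025) find the smoothness threshold for consistent estimation under infill sampling, and Huang (2026) gives a threshold and minimax rates as the number of resolved frequencies grows.

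Much less is known at a fixed resolution, although both applications in Guan et al.\ (2020) are of this type. For areal data they assume that the highest frequency of the adjacency graph is unconfounded, or they use a parametric model, as do Schnell and Papadogeorgou (2020) and Tang et al.\ (2026). Huang (2026) asks whether the high-frequency assumption alone identifies the effect at a fixed resolution, and settles the question for regular lattices: every value of the effect is then compatible with the data, however large the study region. That result does not cover irregular maps. For point data, random sampling can prevent aliasing (Shapiro and Silverman, 1960), because a Poisson sample, for example, contains arbitrarily close pairs. On the maps that interest us no two regions have close centers and no region is small. Point-level variograms are fitted to irregular regions in geostatistics (Goovaerts, 2008), but within parametric families.

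We show that the answer depends on the boundaries of the regions. Section \ref{s:model} gives an exact criterion for identification on any map, and geometric conditions under which it holds or fails. Section \ref{s:est} contains the main result, matching upper and lower bounds on the estimation error for random maps of convex regions. These show that the effect can be estimated at a polynomial rate from one realization on a map whose regions are all nearly unit squares. Section \ref{s:point} considers a treatment known at the point level, and Section \ref{s:count} considers count responses. Proofs are in the Supplementary materials.

\section{Areal modeling framework}\label{s:model}

We use the continuous-space model of Guan et al.\ (2020), with the coefficient of the confounder set to one. The treatment $X(s)$ and unmeasured confounder $Z(s)$, $s\in\R^2$, are jointly stationary Gaussian processes with mean zero. They have spectral densities $f_x$ and $f_z$, so that for example $\Cov\{X(s),X(s')\}=\int e^{i\omega\cdot(s-s')}f_x(\omega)d\omega$, and cross-spectral density $\alpha(\omega)f_x(\omega)$. We call a model \emph{admissible} if
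\begin{equation}\label{e:adm}
f_x>0\qquad\text{and}\qquad \alpha(\omega)\to0\ \text{ as }|\omega|\to\infty .
\end{equation}

A \emph{map} is a finite or countable collection of bounded regions of positive area that overlap only in null sets. It is observed. It may be fixed, or random and independent of the processes. For a region $A$ with area $|A|$, write $X_A=\int_AX(s)ds$, and similarly for other processes. We observe $X_A$ and
\begin{equation}\label{e:lin}
Y_A=\beta_0|A|+\beta_xX_A+Z_A+\varepsilon_A ,
\end{equation}
where the errors $\varepsilon_A\sim\text{Normal}(0,\sigma^2|A|)$ are independent of each other and of the processes. The target is the point-level effect $\beta_x$. It is \emph{identified} if any two admissible models that give the same joint law of the map and the data have the same $\beta_x$. We write $\theta=\beta_xX+Z$, and $m_\nu(\omega)=(1+|\omega|^2)^{-\nu-1}$ for the Mat\'ern spectrum with smoothness $\nu>0$.

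\subsection{Spectral representation of aggregation and identification}

Each pair of regions views the spectrum through the window
\[
G_{AB}(\omega)=\int_A\int_B\cos\{\omega\cdot(s-s')\}\,ds'\,ds ,
\]
in the sense that, given the map,
\begin{equation}\label{e:cov}
\Cov(X_A,X_B)=\int G_{AB}f_x,\qquad
\frac{\Cov(X_A,Y_B)+\Cov(X_B,Y_A)}{2}=\int G_{AB}\,(\beta_x+\mathrm{Re}\,\alpha)f_x .
\end{equation}
Call a real, even, integrable function $\varphi$ \emph{invisible} if, with probability one, $\int G_{AB}\,\varphi=0$ for all regions $A$ and $B$ of the map, including $A=B$.

\begin{theorem}\label{t:iff}
On any map, $\beta_x$ is identified if and only if no invisible function is positive at all sufficiently large $|\omega|$.
\end{theorem}

The proof is in Supplemental Section \ref{a:iff}. To apply the criterion we must know which functions are invisible, and this is a question of geometry.

\subsection{Geometric conditions for identification}

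\subsubsection{Minimum feature size}
A map is \emph{polygonal} if its regions are polygons whose boundaries are divided into segments, called edges, with distinct edges meeting at most in a common endpoint. The endpoints are the vertices. The map has \emph{feature size at least $\ell$} if every edge has length at least $\ell$ and every vertex is at distance at least $\ell$ from each edge that does not contain it. Such a map can be random and far from periodic.

\subsubsection{Meandering boundaries}
Call a set \emph{possible} if, for every $\rho>0$, there is positive probability that a translate of some region differs from it by a set of area less than $\rho$. A random map \emph{meanders} if, in some Cartesian coordinates, there are a square $[0,d]^2$ and a bounded set $A_0$ not overlapping it such that
\[
A_0\cup\{(x,y):0\le x\le d,\ 0\le y\le b(x)\}
\]
is possible for every continuous $b:[0,d]\to[0,d]$ with $b(0)=b(d)=0$. An example is a grid whose sides are replaced by Brownian bridges conditioned to remain simple non-crossing boundaries in narrow strips. The side $d$ can be arbitrarily small, and the random curve can also be smooth.

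\subsubsection{Sliding corners}
The third condition says that the corners of two regions can be close together and can be moved separately. Fix a unit vector $u$ and constants $\delta\in(0,1)$ and $\kappa>0$. A \emph{wedge} is a convex cone with apex at the origin and angle in $[\delta,\pi-\delta]$. Let $(A,B)$ be a random pair that either consists of two distinct regions of area at most $1/\delta$ or is the void pair $(\emptyset,\emptyset)$. It \emph{slides} if for each $t\in(0,\delta)$ there is a probability law $\Pi_t$ for two wedges $K,K'$ and two sets $P,Q\supset\{|s|\le3\delta\}$ such that
\begin{equation}\label{e:slide}
\E F(A,B)\ \ge\ \delta\,t^{\kappa-2}\int_{|v|\le\delta}\int_{|w-v-tu|\le\delta t}
\E_{\Pi_t}F\{P\cap(v+K),\,Q\cap(w+K')\}\,dw\,dv
\end{equation}
for every measurable $F\ge0$ that is invariant under a common translation of its arguments. Here $v$ and $w$ are the two corners, and the right side has total mass of order $t^\kappa$. Section \ref{s:vor} verifies (\ref{e:slide}) for Voronoi maps, where $v$ and $w$ are the ends of a short edge.

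\begin{theorem}\label{t:geom}
(a) On a polygonal map with feature size at least a constant $\ell>0$, $\beta_x$ is not identified. Moreover, take any admissible model with $f_x=O(m_\nu)$ for some $\nu>0$ in which the smallest eigenvalue of the spectral matrix of $(X,Z)$ is bounded away from zero on bounded sets. For every $\beta'\in\R$ there is an admissible model with effect $\beta'$ and the same law of the data.

(b) If the map meanders or has a sliding pair, then $\beta_x$ is identified.
\end{theorem}

The proofs are in Supplemental Sections \ref{a:poly} and \ref{a:move}. Part (a) extends the conclusion of Huang (2026) for block means to maps with no periodic structure, so irregularity alone is not sufficient. Part (b) requires nothing of the spectra beyond (\ref{e:adm}). The reason behind it is that shifting the two sides of a corner in turn, and taking the mixed difference of the four resulting regions, leaves a small parallelogram. Doing this at two corners expresses the covariance between two small sets through covariances between large ones. Each shape occurs only once in the data, but under stationarity the different shapes can be taken from different parts of the map.

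\section{Estimation strategies for areal data}\label{s:est}

We now consider estimation from a single realization. For $\nu,\gamma>0$ and $L\ge1$, let $\calM$ be the class of models with
\[
L^{-1}m_\nu\le f_x\le Lm_\nu,\qquad |\alpha(\omega)|\le L(1+|\omega|)^{-\gamma},\qquad
\max\Big\{\sup f_z,\ \int f_z,\ |\beta_0|,\ |\beta_x|,\ \sigma^2\Big\}\le L .
\]
None of the spectra is known. In the common-range bivariate Mat\'ern model of Guan et al.\ (2020), $\nu=\nu_x$ and $\gamma=2(\nu_{xz}-\nu_x)$. The minimax risk is $\calR=\inf_{\hat\beta}\sup_{\calM}\E|\hat\beta-\beta_x|$, where the expectation includes the map if it is random.

A map is \emph{regular} if it consists of finitely many cells of a tiling of the plane by convex polygons, each of which contains a disc of radius $\ell_0$ and has diameter at most $\ell_1$. The edges of a region are the segments it shares with other cells of the tiling. The constants $\ell_0$ and $\ell_1$ are fixed, so adding regions enlarges the study area and does not refine it. Let $N(r)$ be the number of pairs of distinct vertices within distance $r$ of each other. Throughout, $c$ and $C$ are positive constants that may depend on $\calM$, the geometric constants and the tuning constants, but not on $n$ or $r$, and $\asymp$ denotes equality up to such constants.

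\subsection{A window-matching estimator}

Number the regions $A_1,\dots,A_n$ and abbreviate $X_{A_i}$, $Y_{A_i}$ and $G_{A_iA_j}$ to $X_i$, $Y_i$ and $G_{ij}$. All our estimators use an instrument $U=(U_1,\dots,U_n)$:
\begin{equation}\label{e:iv}
\hat\beta(U)=\left[\frac{\sum_iU_i(Y_i-\hat\lambda|A_i|)}{\sum_iU_iX_i}\right]_L,\qquad
\hat\lambda=\frac{\sum_iY_i}{\sum_i|A_i|}.
\end{equation}
Here $[\cdot]_L$ truncates to $[-L,L]$, and a ratio with zero denominator is set to zero.

Take $U_i=\sum_jM_{ij}X_j$ for a symmetric matrix $M$. By (\ref{e:cov}), the estimator targets $\beta_x$ plus an average of $\mathrm{Re}\,\alpha$ with weight $f_xG_M$, where $G_M=\sum_{ij}M_{ij}G_{ij}$. Least squares, generalized least squares with a fixed working covariance, and regression on a band of graph frequencies all use a positive semidefinite $M$. On a regular map the worst-case bias of the resulting target is bounded away from zero (Supplemental Section \ref{a:rate}), so $M$ must be allowed to be indefinite.

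We choose $M$ so that $G_M$ imitates a high-pass filter. Fix an integer $k>\nu+\gamma/2$ and a smooth, even probability density $\psi$ supported in the unit disc with characteristic function $\hat\psi\ge0$. The target filter at scale $r$ is
\begin{equation}\label{e:T}
T_r(\omega)=\left\{\sin^{2k}(\Lambda r\,u\cdot\omega/2)-\sin^{2k}(r\,u\cdot\omega/2)\right\}\hat\psi(\delta r\omega),
\end{equation}
where $\Lambda\ge2$ is a sufficiently large constant depending on $(\nu,k,L)$. Each sine term is the filter of a high-order variogram, as used by Datta and Stein (2025) for point data. Subtracting the two removes lag zero, which sliding corners do not reach. In the spirit of Backus and Gilbert (1968), let $M$ solve the ridge regression
\begin{equation}\label{e:J}
J_r=\min_{M=M^T}\Big\{\int(G_M-T_r)^2m_\nu\,d\omega+\sum_{ij}M_{ij}^2\Big\},
\end{equation}
and call the resulting estimator $\hat\beta_r$. Given the tuning constants, $M$ and $J_r$ are computed from the observed boundaries alone.

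\subsection{The minimax rate}

\begin{theorem}\label{t:rate}
(a) On any fixed regular map with $n$ regions, and for $0<r\le1/\Lambda$,
\[
c\min\left\{r^\gamma,\ r^{-2\nu-4}N(Cr)^{-1/2}\right\}\le\calR\le\sup_{\calM}\E|\hat\beta_r-\beta_x|
\le C\left\{r^\gamma+r^{-2\nu}J_r^{1/2}+n^{-1/2}\right\}.
\]
(b) Consider random regular maps with between $cn$ and $Cn$ regions, and suppose that
\begin{itemize}
\item[(i)] $\E N(r)\le Cnr^\kappa$ for $0<r\le1$;
\item[(ii)] there is a sequence of $n'\ge cn$ random pairs, in which no pair of regions is repeated, such that each pair slides conditionally on the earlier ones, with the same $u$, $\delta$, $\kappa$ and $\Pi_t$.
\end{itemize}
Then, as $n\to\infty$,
\[
\calR\asymp n^{-\gamma/(2\gamma+4\nu+8+\kappa)},
\]
and $\hat\beta_r$ attains this rate with $r=n^{-1/(2\gamma+4\nu+8+\kappa)}$.
\end{theorem}

The proof is in Supplemental Section \ref{a:rate}. The exponent has a simple explanation. Confounding can conceal a change of $r^\gamma$ in $\beta_x$ at all scales larger than $r$. The remaining change in the cross-covariance can be made to cancel exactly along straight edges and at isolated vertices. It survives only near pairs of vertices within about $r$ of each other, and there it alters a regional covariance by about $r^{\gamma+2\nu+4}$. The change is detectable when $N(r)r^{2\gamma+4\nu+8}$ is large.

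\subsection{Voronoi maps}\label{s:vor}

Take a point process of generators in the plane, and let the map consist of the Voronoi cells whose generators lie in a square of area $n$. Short edges arise when four generators are nearly on a circle. Define a \emph{junction} to be a finite configuration of points in a bounded open set $D$ with three properties, in which cells are closed and are computed from the configuration alone. First, four of the points, $a,p,b,q$, lie in this order on a circle and the others are strictly outside it. Second, the only other cells that meet both the cell of $a$ and the cell of $b$ are those of $p$ and $q$. Third, every closed disc that is centered in the cell of $a$ and has $a$ on its boundary lies in $D$, and likewise for $b$. A large block of a rectangular lattice is a junction, with $a$ and $b$ diagonal neighbors near its center.

\begin{theorem}\label{t:vor}
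Suppose that
\begin{itemize}
\item[(V1)] the generators are at least $2\ell_0$ apart and every location is within $\ell_1/2$ of a generator;
\item[(V2)] their fourth factorial moment measure has a bounded density;
\item[(V3)] for some junction, the square contains at least $cn$ disjoint translates of $D$ such that, given the generators in the earlier translates, the law of the generators in the next is at least $c$ times Lebesgue measure on a fixed neighborhood of the translated junction.
\end{itemize}
Then $\beta_x$ is identified and $\calR\asymp n^{-\gamma/(2\gamma+4\nu+9)}$.
\end{theorem}

\begin{corollary}\label{c:lat}
For each planar lattice there is $d_0>0$ with the following property. Let $0<d\le d_0$, displace the lattice points independently and uniformly in discs of radius $d$, and form the Voronoi map. If the lattice has an orthogonal basis, then $\beta_x$ is identified and $\calR\asymp n^{-\gamma/(2\gamma+4\nu+9)}$. Otherwise $\beta_x$ is not identified and $\calR\asymp1$.
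\end{corollary}

Both results are proved in Supplemental Section \ref{a:vor}. Thus a perturbed square grid permits consistent estimation, while the exact square grid and a perturbed honeycomb do not. Identification needs only one junction, so it also holds for Poisson--Voronoi maps.

\section{Point-level treatment}\label{s:point}

In environmental studies the treatment is often available at a much finer resolution than the response. We idealize this by supposing that the whole process $X$ is observed, along with $Y_1,\dots,Y_n$. Let $X^{>R}$ be the part of $X$ with frequencies $|\omega|>R$, and use the instrument $U_i=X^{>R}_{A_i}/|A_i|$ in (\ref{e:iv}). This is a fine-scale instrument in the sense of Woodward et al.\ (2024), filtered before it is aggregated. Its strength is measured by
\[
I(R)=\sum_{i=1}^n\frac1{|A_i|}\int_{|\omega|>R}G_{ii}(\omega)m_\nu(\omega)\,d\omega .
\]

\begin{theorem}\label{t:point}
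If $X$ is observed at the point level then, on every fixed finite map,
\[
\calR\asymp\min\Big[1,\ \inf_{R\ge0}\big\{(1+R)^{-\gamma}+I(R)^{-1/2}\big\}\Big],
\]
with constants depending only on $(\nu,\gamma,L)$. The estimator above attains this order at any $R$ that achieves the infimum within a factor of two. On regular maps $I(R)\asymp nR^{-2\nu-3}$ for $R\ge1$, and $\calR\asymp n^{-\gamma/(2\gamma+2\nu+3)}$.
\end{theorem}

The proof is in Supplemental Section \ref{a:point}. The whole perimeter of each region now carries information, and the effect is estimable even on an exact lattice.

\section{Count responses}\label{s:count}

For disease counts we replace (\ref{e:lin}) by conditionally independent responses
\begin{equation}\label{e:pois}
Y_A\mid X,Z\sim\text{Poisson}\Big[\int_A\exp\{\beta_0+\beta_xX(s)+Z(s)\}\,ds\Big],
\end{equation}
so that $\beta_x$ is the point-level log relative risk. A log-linear regression on regional averages is subject to ecological bias even without confounding (Wakefield and Shaddick, 2006). However, with $\lambda=\E\exp\{\beta_0+\theta(s)\}$, Gaussian integration by parts gives
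\begin{equation}\label{e:stein}
\E Y_A=\lambda|A|,\qquad \Cov(X_A,Y_B)=\lambda\,\Cov(X_A,\theta_B).
\end{equation}
Brillinger (1982) used this proportionality for regression with Gaussian covariates. Here the factor $\lambda$ is estimated by the overall rate $\hat\lambda$.

\begin{theorem}\label{t:count}
Under (\ref{e:pois}), $\beta_x$ is identified on every map that satisfies the criterion of Theorem \ref{t:iff}. If the denominator in (\ref{e:iv}) is multiplied by $\hat\lambda$, then all the upper bounds in Theorems \ref{t:rate}--\ref{t:point} remain valid.
\end{theorem}

The proof is in Supplemental Section \ref{a:point}.

\section{Discussion}

Unconfoundedness at high frequencies can identify a point-level causal effect from regions of fixed size, with no parametric model for the spectra and no assumption about graph frequencies. We have characterized the maps on which it does so, and found the optimal rate for a class of maps that includes perturbed grids. On these maps the effective resolution is determined by the short distances between vertices.

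The rates are slow. For a treatment with exponential covariance ($\nu=1/2$) and $\gamma=2$, the error on a Voronoi map is of order $n^{-2/15}$ with an areal treatment and $n^{-1/4}$ with a point-level treatment. The lower bounds show that no method can improve on these rates without further assumptions. We therefore recommend that a treatment available at fine resolution be filtered before it is averaged over regions.

Our results are theoretical, and we have not studied finite-sample performance. They assume stationarity, a uniform population, and boundaries that are known exactly and drawn independently of the processes. The last assumption is doubtful when boundaries follow features, such as rivers, that also affect the treatment. The tuning parameters depend on $\calM$ and on the sliding constants. The conditions of Theorem \ref{t:geom}, unlike the criterion of Theorem \ref{t:iff}, do not cover all maps. Rates for meandering boundaries with an areal treatment, and lower bounds for counts, are not addressed here.

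\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Backus, G. and Gilbert, F. (1968) The resolving power of gross Earth data. \emph{Geophys. J. R. Astron. Soc.}, 16, 169--205.

Bianchi, G. (2008) The cross covariogram of a pair of polygons determines both polygons, with a few exceptions. arXiv:0805.1805.

Bogachev, V. I. (1998) \emph{Gaussian Measures}. American Mathematical Society.

Brillinger, D. R. (1982) A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}, 97--114. Wadsworth.

Clayton, D. G., Bernardinelli, L. and Montomoli, C. (1993) Spatial correlation in ecological analysis. \emph{Int. J. Epidemiol.}, 22, 1193--1202.

Datta, A. and Stein, M. L. (2025) Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

Dupont, E., Wood, S. N. and Augustin, N. H. (2022) Spatial+: a novel approach to spatial confounding. \emph{Biometrics}, 78, 1279--1290.

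Goovaerts, P. (2008) Kriging and semivariogram deconvolution in the presence of irregular geographical units. \emph{Math. Geosci.}, 40, 101--128.

Gotway, C. A. and Young, L. J. (2002) Combining incompatible spatial data. \emph{J. Am. Statist. Ass.}, 97, 632--648.

Guan, Y., Page, G. L., Reich, B. J., Ventrucci, M. and Yang, S. (2020) A spectral adjustment for spatial confounding. arXiv:2012.11767. Revised version in \emph{Biometrika} (2023), 110, 699--719.

Huang, X. (2026) The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

Keller, J. P. and Szpiro, A. A. (2020) Selecting a scale for spatial confounding adjustment. \emph{J. R. Statist. Soc.} A, 183, 1121--1143.

Paciorek, C. J. (2010) The importance of scale for spatial-confounding bias and precision of spatial regression estimators. \emph{Statist. Sci.}, 25, 107--125.

Reich, B. J., Hodges, J. S. and Zadnik, V. (2006) Effects of residual smoothing on the posterior of the fixed effects in disease-mapping models. \emph{Biometrics}, 62, 1197--1206.

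Schnell, P. M. and Papadogeorgou, G. (2020) Mitigating unobserved spatial confounding when estimating the effect of supermarket access on cardiovascular disease deaths. \emph{Ann. Appl. Statist.}, 14, 2069--2095.

Shapiro, H. S. and Silverman, R. A. (1960) Alias-free sampling of random noise. \emph{J. Soc. Indust. Appl. Math.}, 8, 225--248.

Tang, T., Li, X. and Li, B. (2026) Identifiability of treatment effects with unobserved spatially varying confounders. arXiv:2602.23291.

Wakefield, J. and Shaddick, G. (2006) Health-exposure modeling and the ecological fallacy. \emph{Biostatistics}, 7, 438--455.

Woodward, S. M., Tec, M. and Dominici, F. (2024) An instrumental variables-like framework to unite spatial confounding methods. arXiv:2411.10381.
\par}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large Supplementary materials}\end{center}

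\section{The identification criterion}\label{a:iff}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Suppose two admissible models, the second marked by primes, give the same law and have $\Delta=\beta_x-\beta_x'>0$. Their conditional covariances agree for almost every map. By (\ref{e:cov}), both $\varphi_1=f_x-f_x'$ and $\varphi_2=(\beta_x+\mathrm{Re}\,\alpha)f_x-(\beta_x'+\mathrm{Re}\,\alpha')f_x'$ are invisible. Hence so is
\[
\varphi_2-\tfrac12(\beta_x+\beta_x')\varphi_1=(\Delta/2+\mathrm{Re}\,\alpha)f_x+(\Delta/2-\mathrm{Re}\,\alpha')f_x',
\]
which is positive for large $|\omega|$ by (\ref{e:adm}).

Conversely, let $\varphi$ be invisible and positive for $|\omega|>R$. Give both $X$ and $\theta$ the spectral density $f=|\varphi|+1\{|\omega|\le R\}$. In the first model they are independent and $\beta_x=0$, so $\alpha=0$. In the second their cross-spectral density is $\varphi/2$ and $\beta_x=1/2$. Then $Z=\theta-X/2$ has $\alpha=(\varphi/f-1)/2$, which vanishes for $|\omega|>R$. Both models are admissible, and with common $\beta_0$ and $\sigma^2$ they give the same Gaussian law for almost every map.
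\end{proof}

For real, even, integrable $\varphi$ put $\check\varphi(h)=\int\cos(\omega\cdot h)\varphi(\omega)d\omega$. This function is bounded and continuous, and
\begin{equation}\label{e:lag}
\int G_{AB}\,\varphi=\int_A\int_B\check\varphi(s-s')\,ds'\,ds .
\end{equation}

\begin{lemma}\label{l:seg}
If $\check\varphi(tu)=0$ for a unit vector $u$ and all $t\in(0,t_0)$, then $\varphi$ is not positive at all large $|\omega|$.
\end{lemma}

\begin{proof}
Suppose $\varphi>0$ for $|\omega|>R$. By continuity $\check\varphi(0)=0$. For any integer $j\ge1$, the function $\sin^{2j}(x/2)$ is a linear combination of $1,\cos x,\dots,\cos jx$. Hence $\int\{(2/t)\sin(tu\cdot\omega/2)\}^{2j}\varphi\,d\omega=0$ for $0<t<t_0/j$. The contribution of $|\omega|\le R$ is at most $R^{2j}\|\varphi\|_1$ in absolute value. Letting $t\to0$, Fatou's lemma gives $\int_{|\omega|>R}(u\cdot\omega)^{2j}\varphi\le R^{2j}\|\varphi\|_1$. Thus $0<\int_{|u\cdot\omega|>2R}\varphi\le4^{-j}\|\varphi\|_1$ for all $j$, which is impossible.
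\end{proof}

\section{Invisible functions on polygonal maps}\label{a:poly}

We construct a function that agrees with the Mat\'ern spectrum at high frequencies and is seen only by small features of the map. The way in which vertices and edges enter integrals such as (\ref{e:lag}) has been studied for the opposite purpose of recovering the polygons (Bianchi, 2008). A radial function is also regarded as a function of the radius.

\begin{lemma}\label{l:phi}
For $\nu>0$ and $0<r\le1$ there are a radial $C^2$ function $\Gamma_r$, vanishing for $|h|\ge r$, and a real, continuous, radial function $\varphi_r$ with $\check\varphi_r=-\nabla^2\Gamma_r$, such that
\[
\int_0^\infty\Gamma_r(t)\,dt=\int_0^\infty t\,\Gamma_r(t)\,dt=0,\qquad \sup|\Gamma_r|\le Cr^{2\nu+2},\qquad
\left|\frac{\varphi_r(\omega)}{m_\nu(\omega)}-1\right|\le\frac{C_j}{(1+r|\omega|)^{j}}
\]
for every $j\ge0$. The constants do not depend on $r$.
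\end{lemma}

\begin{proof}
Let $\chi$ be smooth and radial, equal to one for $|x|\le1/2$ and zero for $|x|\ge1$. Put
\[
q(\xi)=\{1-\chi(\xi)\}|\xi|^{-2}(r^2+|\xi|^2)^{-\nu-1}.
\]
Its derivatives of order $j$ are bounded by $C_j(1+|\xi|)^{-2\nu-4-j}$, uniformly in $r$. Therefore $\check q$ is $C^2$ and uniformly bounded. Integration by parts shows that on $|x|\ge1/2$ it is smooth, and that it and all its derivatives decay faster than any power, uniformly in $r$.

Fix smooth radial functions $\chi_0,\chi_1$ supported in the unit disc with $\int_0^\infty t^i\chi_j(t)dt=1\{i=j\}$ for $i,j\in\{0,1\}$. Let
\[
\Gamma=\chi\check q-b_0\chi_0-b_1\chi_1,\qquad b_i=\int_0^\infty t^i\chi(t)\check q(t)\,dt .
\]
Then $\Gamma$ is uniformly bounded, vanishes for $|x|\ge1$ and has the two required moments equal to zero. Also $\Gamma-\check q=\check S$, where $S$ stays in a bounded subset of the Schwartz space as $r$ varies. Set $\Gamma_r(h)=r^{2\nu+2}\Gamma(h/r)$. With $\xi=r\omega$ we have $\varphi_r(\omega)=r^{2\nu+2}|\xi|^2\{q(\xi)+S(\xi)\}$ and $m_\nu(\omega)=r^{2\nu+2}(r^2+|\xi|^2)^{-\nu-1}$. Hence
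\[
\varphi_r(\omega)/m_\nu(\omega)-1=-\chi(\xi)+|\xi|^2(r^2+|\xi|^2)^{\nu+1}S(\xi),
\]
which gives the last bound.
\end{proof}

\begin{lemma}\label{l:edge}
The function $\varphi_r$ is invisible on every polygonal map with feature size at least $r$. On a regular map,
\[
\sum_{ij}\Big(\int G_{ij}\varphi_r\Big)^2\le Cr^{4\nu+8}N(Cr).
\]
\end{lemma}

\begin{proof}
Apply the divergence theorem in both variables of (\ref{e:lag}). With $n_A$ and $n_B$ the outward normals,
\begin{equation}\label{e:green}
\int G_{AB}\varphi_r=\sum_{e\subset\partial A}\sum_{e'\subset\partial B}n_A(e)\cdot n_B(e')\,\Gamma_r[e,e'],\qquad
\Gamma_r[e,e']=\int_e\int_{e'}\Gamma_r(s-s')\,ds'\,ds .
\end{equation}
Call $(e,e')$ \emph{tight} if $e=e'$ has length less than $r$, or if an endpoint of one edge is at a distance in $(0,r)$ from the other edge. We show that $\Gamma_r[e,e']=0$ for every pair that is not tight. There are three cases.

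If the edges are disjoint, their distance is attained at an endpoint of one of them. It is therefore at least $r$, and the integrand vanishes.

If $e=e'$ has length $l\ge r$, then $\Gamma_r[e,e]=2\int_0^\infty(l-t)\Gamma_r(t)dt=0$.

Otherwise we may write $e=[0,x]$ and $e'=[0,x']$, with $|x|\le|x'|$ and angle $\vartheta\in(0,\pi]$ between them. Put $b=\sin\{\min(\vartheta,\pi/2)\}$. The distance from $x$ to $e'$ is $b|x|$, so $b|x|\ge r$. Points $s,s'$ on the two rays extending the edges satisfy $|s-s'|\ge b\max(|s|,|s'|)$. We can thus replace both edges by the full rays without changing the integral. In polar coordinates for $(|s|,|s'|)$, the integral is then a finite multiple of $\int_0^\infty t\,\Gamma_r(t)dt=0$.

A map with feature size at least $r$ has no tight pairs, which proves the first claim.

Now let the map be regular, and let $e$ be the edge shared by cells $A$ and $B$. Join its endpoints to the centers of discs of radius $\ell_0$ in $A$ and in $B$. The two resulting triangles lie in $A\cup B$, and the sines of their angles at the endpoints of $e$ are at least $\ell_0/\ell_1$. So if $s\in e$ is at distance $t$ from the nearer endpoint, the open disc of radius $t\ell_0/\ell_1$ about $s$ lies in $A\cup B$ and meets no other edge. It follows that if $s\in e$, $s'\in e'\ne e$ and $|s-s'|<r$, then each of $s$ and $s'$ is within $Cr$ of an endpoint of its own edge.

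This has two consequences. Every tight pair has $|\Gamma_r[e,e']|\le Cr^2\sup|\Gamma_r|\le Cr^{2\nu+4}$. Also, in every tight pair some endpoint of $e$ is within $Cr$ of a different vertex that is an endpoint of $e'$. (Both statements are immediate when $e=e'$.) Comparing areas shows that each cell has boundedly many edges and each vertex lies on boundedly many edges. Hence there are at most $CN(Cr)$ tight pairs, and each sum in (\ref{e:green}) has boundedly many terms. Since each edge belongs to two cells, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:geom}(a)]
Apply Lemma \ref{l:phi} with smoothness $\nu/2$ and $r=\min(\ell,1)$. The resulting $\varphi$ is invisible by Lemma \ref{l:edge}, and $\varphi/m_{\nu/2}\to1$ at infinity. By Theorem \ref{t:iff}, $\beta_x$ is not identified.

For the second claim, let $F$ be the spectral matrix of $(X,\theta)$ in the given model. Since $\varphi$ is bounded and is positive outside a disc,
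\[
F'=F+b\,\varphi\begin{pmatrix}1&\beta'\\ \beta'&\beta'^2\end{pmatrix}
\]
is positive definite for small $b>0$. Let $(X',\theta')$ have spectral matrix $F'$ and put $Z'=\theta'-\beta'X'$. The law of the data is unchanged because $\varphi$ is invisible. The new model has $\alpha'=(\beta_x-\beta'+\alpha)f_x/(f_x+b\varphi)$, which tends to zero because $f_x=o(\varphi)$.
\end{proof}

\section{Recovering short lags from moving boundaries}\label{a:move}

\begin{lemma}\label{l:weight}
Let $(A,B)$ slide, and let $0<t<\delta$ and $0<\rho\le\delta t$. There is a weight $W=W(A,B)$, zero on the void pair, such that
\[
\E\{WG_{AB}(\omega)\}=\cos(tu\cdot\omega)\hat\psi(\rho\omega)\quad\text{for all }\omega,\qquad \E W^2\le Ct^{2-\kappa}\rho^{-10}.
\]
\end{lemma}

\begin{proof}
For a wedge $K$ spanned by unit vectors $e_1,e_2$, let $\partial_K=\partial_{e_1}\partial_{e_2}/|\det(e_1,e_2)|$. If $\Phi$ is smooth with compact support, the substitution $v=s-t_1e_1-t_2e_2$ with $t_1,t_2\ge0$ gives
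\begin{equation}\label{e:corner}
\int\partial_K\Phi(v)\,1\{s\in v+K\}\,dv=\Phi(s).
\end{equation}
Write $\psi_\rho(x)=\rho^{-2}\psi(x/\rho)$. Take $\Phi(v,w)=\psi_\delta(v)\psi_\rho(w-v-tu)$ and $\Psi=\partial_K\partial_{K'}\Phi$, where $\partial_K$ acts on $v$ and $\partial_{K'}$ on $w$. The support of $\Phi$ lies in the domain of integration in (\ref{e:slide}), and so in $P\times Q$. It has measure at most $C\rho^2$, and $|\Psi|\le C\rho^{-6}$. Thus $\iint\Psi^2\le C\rho^{-10}$.

For bounded translation-invariant $F$ define
\[
\mathcal L(F)=\E_{\Pi_t}\iint\Psi(v,w)\,F\{P\cap(v+K),Q\cap(w+K')\}\,dw\,dv .
\]
By the Cauchy--Schwarz inequality and (\ref{e:slide}), $\mathcal L(F)^2\le Ct^{2-\kappa}\rho^{-10}\,\E F(A,B)^2$. The Riesz representation theorem gives $W$ with $\mathcal L(F)=\E\{WF(A,B)\}$ and the stated second moment. Now take $F(A,B)=G_{AB}(\omega)$, which is bounded on sets of area at most $1/\delta$. Fubini's theorem and (\ref{e:corner}), applied in each variable, give
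\[
\mathcal L(F)=\int_P\int_Q\Phi(s,s')\cos\{\omega\cdot(s'-s)\}\,ds'\,ds=\cos(tu\cdot\omega)\hat\psi(\rho\omega).
\]
Setting $W=0$ on the void pair does not affect this identity, since the window of that pair is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:geom}(b)]
Let $\varphi$ be invisible. By Theorem \ref{t:iff} and Lemma \ref{l:seg}, it is enough to show that $\check\varphi$ vanishes on a segment from the origin.

For a sliding pair, Lemma \ref{l:weight} gives $0=\E(W\int G_{AB}\varphi)=\int\cos(tu\cdot\omega)\hat\psi(\rho\omega)\varphi(\omega)d\omega$. Letting $\rho\to0$ yields $\check\varphi(tu)=0$ for $0<t<\delta$.

For a meandering map, consider $\Theta(A)=\int_A\int_A\check\varphi(s-s')$. It is translation invariant, continuous with respect to the area of the symmetric difference, and almost surely zero on every region. It therefore vanishes on possible sets and their limits. Let $0<\rho<t<d/2$, $P=[0,\rho]^2$ and $Q=P+(t,0)$. Approximating step functions by continuous ones, we obtain
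\[
0=\Theta(A_0\cup P\cup Q)-\Theta(A_0\cup P)-\Theta(A_0\cup Q)+\Theta(A_0)=2\int_P\int_Q\check\varphi(s-s')\,ds'\,ds .
\]
Dividing by $\rho^4$ and letting $\rho\to0$ gives $\check\varphi\{(t,0)\}=0$.
\end{proof}

\section{Risk of the instrumental estimator}\label{a:iv}

The next lemma applies to both (\ref{e:lin}) and (\ref{e:pois}), using in the latter case the denominator specified in Theorem \ref{t:count}.

\begin{lemma}\label{l:iv}
Fix a finite map with total area $a$, and let $U_1,\dots,U_n$ belong to the closed linear span of the process $X$. Put $V=\sum_i|A_i|\E U_i^2$. For every model in $\calM$ and every $\tau>0$,
\[
\E|\hat\beta(U)-\beta_x|\le\frac C\tau\Big\{\Big|\sum_i\Cov(U_i,X_i)-\tau\Big|+\Big|\sum_i\Cov(U_i,Z_{A_i})\Big|+V^{1/2}\Big\}+Ca^{-1/2},
\]
where $C$ depends only on $\nu$ and $L$.
\end{lemma}

\begin{proof}
We may assume $a\ge1$, since the error is at most $2L$. Let $g(x)=\beta_0+x$ in the linear model and $g(x)=e^{\beta_0+x}$ for counts. Put $\lambda=\E g\{\theta(s)\}$, $\lambda_1=\E g'\{\theta(s)\}$ and $H_i=\int_{A_i}[g\{\theta(s)\}-\lambda]ds$. Over $\calM$, the variance and spectral density of $\theta$ are bounded. Hence $\lambda_1\asymp1$, and $g(\theta)$ and $g'(\theta)$ have bounded fourth moments.

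We use the Gaussian Poincar\'e inequality $\Var(F)\le\E\|DF\|^2$, where $D$ is the Malliavin derivative (Bogachev, 1998, Section 5.5). For a linear functional $F$ of the processes, $DF$ is deterministic and $\|DF\|^2=\Var(F)$. The bound on the spectral density therefore gives $\|\int b(s)D\theta(s)ds\|^2\le C\int b^2$. Since $DH_i=\int_{A_i}g'\{\theta(s)\}D\theta(s)ds$, we get for constants $b_i$
\begin{equation}\label{e:op}
\Var\Big(\sum_ib_iH_i\Big)\le C\sum_ib_i^2|A_i| .
\end{equation}
Next, $D\sum_iU_iH_i=\sum_iH_iDU_i+\sum_iU_iDH_i$. Applying (\ref{e:op}) to each coordinate in an orthonormal basis shows that $\E\|\sum_iH_iDU_i\|^2\le CV$. By the Cauchy--Schwarz inequality and $\E U_i^4=3(\E U_i^2)^2$,
\[
\E\Big\|\sum_iU_iDH_i\Big\|^2\le C\sum_i\int_{A_i}\E[U_i^2g'\{\theta(s)\}^2]\,ds\le CV .
\]
Given the processes, the errors $Y_i-\lambda|A_i|-H_i$ are independent and centered, with variances $\sigma^2|A_i|$ or $\int_{A_i}g(\theta)$. It follows that
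\[
\Var\Big\{\sum_iU_i(Y_i-\lambda|A_i|)\Big\}\le CV,\qquad \E(\hat\lambda-\lambda)^2\le C/a .
\]
The same argument with $X$ in place of $g(\theta)$ gives $\Var(\sum_iU_iX_i)\le CV$. Also $\E(\sum_iU_i|A_i|)^2\le aV$, so that $\E|(\hat\lambda-\lambda)\sum_iU_i|A_i||\le CV^{1/2}$. Gaussian integration by parts gives
\[
\E\sum_iU_iH_i=\lambda_1\sum_i\{\beta_x\Cov(U_i,X_i)+\Cov(U_i,Z_{A_i})\}.
\]

Let $S_1$ and $S_0$ be the numerator and denominator of the estimator, and let $b$ be the sum in braces in the statement. Recall that $\lambda_1=1$ in the linear model and $\lambda_1=\lambda$ for counts. The bounds above yield
\[
\E|S_1-\lambda_1\beta_x\tau|\le Cb,\qquad \E|S_0-\lambda_1\tau|\le Cb+C\tau a^{-1/2}.
\]
Finally, $|\hat\beta(U)-\beta_x|\le C(|S_1-\lambda_1\beta_x\tau|+|S_0-\lambda_1\tau|)/\tau$. If $|S_0-\lambda_1\tau|\ge\lambda_1\tau/2$ this follows from the truncation, and otherwise it follows from $S_1/S_0-\beta_x=(S_1-\beta_xS_0)/S_0$.
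\end{proof}

\section{The minimax rate for areal data}\label{a:rate}

This section proves Theorem \ref{t:rate}.

\subsection{Upper bounds}

Put $\tau=\int T_rf_x$. Both terms of (\ref{e:T}) are nonnegative before subtraction. On the annulus $1\le\Lambda r|\omega|\le2$ we have $|\omega|\ge1$ and $\hat\psi(\delta r\omega)\ge\cos1$. Integrating the first term over this annulus shows that it contributes at least $c_1(\Lambda r)^{2\nu}$ to $\tau$. The second term contributes at most $L\int\min\{1,(r|\omega|)^{2k}\}|\omega|^{-2\nu-2}d\omega=C_1r^{2\nu}$. The constants $c_1$ and $C_1$ depend only on $(\nu,k,L)$. Choose $\Lambda\ge2$ with $c_1\Lambda^{2\nu}\ge2C_1$. Since $2k>2\nu+\gamma$,
\[
\tau\ge C_1r^{2\nu},\qquad
\int|T_r\alpha|f_x\le C\int\min\{1,(r|\omega|)^{2k}\}|\omega|^{-2\nu-2-\gamma}d\omega\le Cr^{2\nu+\gamma}.
\]
Let $M$ solve (\ref{e:J}). As $m_\nu$ is integrable, $\int|G_M-T_r|f_x\le CJ_r^{1/2}$. By (\ref{e:cov}),
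\[
\Big|\sum_i\Cov(U_i,X_i)-\tau\Big|\le CJ_r^{1/2},\qquad
\Big|\sum_i\Cov(U_i,Z_{A_i})\Big|\le CJ_r^{1/2}+Cr^{2\nu+\gamma}.
\]
The areas and $f_x$ are bounded, so $V\le C\sum_{ij}M_{ij}^2\le CJ_r$. Lemma \ref{l:iv} now gives the upper bound in (a).

For (b) we exhibit one good matrix in (\ref{e:J}). It depends on the law of the map, but is used only to bound $J_r$. When the sines in (\ref{e:T}) are expanded in cosines, the constant terms cancel. Thus $T_r$ is a linear combination, with fixed coefficients, of at most $2k$ functions $\cos(tu\cdot\omega)\hat\psi(\delta r\omega)$ with $r\le t\le k\Lambda r$. Suppose $k\Lambda r<\delta$. Let $G_j$ be the window of the $j$th pair in (ii), and let $\mathcal F_{j-1}$ be generated by the earlier pairs. Apply Lemma \ref{l:weight} conditionally on $\mathcal F_{j-1}$, with $\rho=\delta r$, to each of these lags. This gives weights $W_j$ with
\[
\E\{W_jG_j(\omega)\mid\mathcal F_{j-1}\}=T_r(\omega),\qquad \E W_j^2\le Cr^{-8-\kappa}.
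\]
The weights are Radon--Nikodym derivatives of a fixed signed measure with respect to conditional laws on a Polish space (pairs of indicators in $L^1$, translated so that the first is centered). They can therefore be chosen $\mathcal F_j$-measurable.

Place $W_j/(2n')$ in the two entries of $M$ that correspond to the $j$th pair, and zero elsewhere. Then $G_M-T_r=\sum_j(W_jG_j-T_r)/n'$ is an average of martingale differences, and $|G_j|\le\delta^{-2}$. Hence $\E\{G_M(\omega)-T_r(\omega)\}^2\le Cn^{-1}r^{-8-\kappa}$ for every $\omega$. Since no pair is repeated, $\E\sum_{ij}M_{ij}^2$ obeys the same bound. Therefore $\E J_r\le Cn^{-1}r^{-8-\kappa}$. Averaging (a) over the map bounds the risk by
\[
C\{r^\gamma+n^{-1/2}r^{-2\nu-4-\kappa/2}\},
\]
and the stated $r$ balances the two terms.

\subsection{Lower bounds}

We first show that on a regular map the matrix $S_\nu=(\int G_{ij}m_\nu)_{ij}$ has all eigenvalues in $[c,C]$. For $y\in\R^n$ and $F=\sum_iy_i1_{A_i}$, we have $y^TS_\nu y=\int|\hat F|^2m_\nu\le C|y|^2$ by Plancherel's theorem. Let $H=\sum_iy_i\psi_{\ell_0}(\cdot-s_i)$, where $s_i$ is the center of a disc of radius $\ell_0$ in $A_i$. The summands do not overlap, so each Sobolev norm of $H$ of integer order is at most a constant times $|y|$. Hence
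\[
|y|^2=\int FH\le C(y^TS_\nu y)^{1/2}\Big(\int|\hat H|^2/m_\nu\Big)^{1/2}\le C(y^TS_\nu y)^{1/2}|y| ,
\]
as required.

This also proves the claim about positive semidefinite weights in Section \ref{s:est}. If $f_x=m_\nu$, $\alpha=c(1+|\omega|^2)^{-\gamma/2}$ and $M\ne0$ is positive semidefinite, then the bias of the target is $c\,\mathrm{tr}(MS_{\nu+\gamma/2})/\mathrm{tr}(MS_\nu)$, which is bounded away from zero.

Now fix $b>0$ with $2b\max(1,\int m_\nu)\le1$. Consider two models with $\beta_0=0$, $\sigma^2=1$, $f_x=m_\nu$ and spectral density $bm_\nu$ for $\theta$. In the first, $\beta_x=0$ and $\theta$ is independent of $X$. In the second, $\beta_x=\Delta>0$ and the cross-spectral density of $\theta$ and $X$ is $\Delta\varphi_r$. In the second model,
\[
\alpha=\Delta(\varphi_r/m_\nu-1),\qquad f_z=bm_\nu-2\Delta\varphi_r+\Delta^2m_\nu .
\]
Lemma \ref{l:phi} gives $|\varphi_r|\le Cm_\nu$ and $|\alpha|\le C\Delta r^{-\gamma}(1+|\omega|)^{-\gamma}$. So if $\Delta\le cr^\gamma$ with $c$ small, both spectral matrices are positive definite and both models belong to $\calM$.

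Given the map, the data are centered Gaussian with covariance $\Sigma_0$ or $\Sigma_1$. The smallest eigenvalue of $\Sigma_0$ is bounded below. The matrices differ only in their cross-covariance blocks, by $\Delta(\int G_{ij}\varphi_r)_{ij}$. By Lemma \ref{l:edge}, the Frobenius norm $x$ of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$ satisfies
\begin{equation}\label{e:x}
x^2\le C\Delta^2r^{4\nu+8}N(Cr).
\end{equation}
Let $x_i$ be the eigenvalues of this matrix. If $x\le1/2$, the Kullback--Leibler divergence is $\frac12\sum_i\{x_i-\log(1+x_i)\}\le x^2/2$. By Pinsker's inequality the total variation distance is then at most $x/2$, so it is at most $2x$ in all cases. For any estimator, the sum of the risks under the two models is at least $\Delta$ times one minus this distance. Taking $\Delta$ to be a small multiple of $\min\{r^\gamma,r^{-2\nu-4}N(Cr)^{-1/2}\}$ proves the lower bound in (a).

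For (b), take $r=n^{-1/(2\gamma+4\nu+8+\kappa)}$ and $\Delta=c_0r^\gamma$. The two models do not depend on the map. By (\ref{e:x}) and (i), the total variation distance between the joint laws of the map and data is at most $2\E x\le Cc_0$ for large $n$. This is at most $1/2$ for small $c_0$, and then $\calR\ge\Delta/4$. \qed

\section{Voronoi maps}\label{a:vor}

The vertices of a Voronoi map cannot be moved freely, so (\ref{e:slide}) requires a change of variables.

\begin{lemma}\label{l:vor}
Suppose the law of the generators in $D$ is at least a positive multiple of Lebesgue measure on a neighborhood of a junction. There is a smaller neighborhood $\mathcal N$ with the following property. Let $(A,B)$ be the cells of the generators corresponding to $a$ and $b$ if the configuration in $D$ belongs to $\mathcal N$, and let it be void otherwise. Then $(A,B)$ is determined by the generators in $D$ and slides with $\kappa=1$. The quantities $u$, $\delta$ and $\Pi_t$ depend only on the junction, the neighborhood and the multiple.
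\end{lemma}

\begin{proof}
Identify the plane with $\mathbb C$, with the origin at the center of the circle. We use $a,b,p,q$ also for the perturbed generators and mark values at the junction with a subscript zero. Let $H(a,x)$ be the half-plane of points at least as close to $a$ as to $x$.

\emph{Step 1: separating the remaining sides.} The cells of $a_0$ and $b_0$ are bounded. For small $\mathcal N$, the cells of $a$ and $b$ computed from the generators in $D$ lie in arbitrarily small neighborhoods of them. By the third property of a junction, generators outside $D$ do not affect these cells. Let $\mathcal X_a$ be the set of generators other than $a,b,p,q$ whose cells meet that of $a$ at the junction, and define $\mathcal X_b$ similarly. These two sets are disjoint by the second property. All other constraints are strictly inactive, so
\begin{equation}\label{e:cell}
A=P\cap H(a,p)\cap H(a,q)\cap H(a,b),\qquad P=\bigcap_{x\in\mathcal X_a}H(a,x),
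\end{equation}
and likewise for $B$ with a set $Q$. By the first property, $P$ and $Q$ contain a fixed disc about the origin.

For each $x\in\mathcal X_a$, replace the coordinate $x$ by the reflection of $a_0$ in the bisector of $a$ and $x$. Do the same for $\mathcal X_b$ using $b_0$ and $b$. This change of variables is smooth, fixes $a$ and $b$, and is the identity when $(a,b)=(a_0,b_0)$. It is thus a local diffeomorphism. In the new coordinates the law is still at least a multiple of Lebesgue measure on a product neighborhood, and $(P,Q)$ no longer depends on $(a,b,p,q)$.

\emph{Step 2: coordinates for the four generators.} Let $v$ and $w$ be the circumcenters of $(a,p,q)$ and $(b,p,q)$. Both lie on the bisector of $p$ and $q$. Write $w-v=le^{i\vartheta}$ with $l\in\R$, where $e^{i\vartheta}$ is the normal to the line $pq$ that points to the side containing $b$. After exchanging $p$ and $q$ if necessary,
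\[
p,q=v+Re^{i(\vartheta\pm\eta)}=w+R'e^{i(\vartheta\pm\eta')},\qquad a=v+Re^{i(\vartheta+\zeta)},\qquad b=w+R'e^{i(\vartheta+\zeta')},
\]
where $\eta,\eta'\in(0,\pi)$, $\eta<\zeta<2\pi-\eta$, $|\zeta'|<\eta'$ and
\begin{equation}\label{e:sines}
R'e^{i\eta'}=Re^{i\eta}-l .
\end{equation}
Put $\mu=\vartheta+\zeta/2$ and $\mu'=\vartheta+\zeta'/2$. Near the junction, where $v=0$ and $l=0$, the map $(a,b,p,q)\mapsto(v,\vartheta,l,R,\eta,\mu,\mu')$ is smooth, and the formulas above give a smooth inverse. The law of these eight coordinates is therefore at least a multiple of Lebesgue measure on a box about their values at the junction, jointly with the coordinates of Step 1.

We have $H(a,p)\cap H(a,q)=v+K$ and $H(b,p)\cap H(b,q)=w+K'$. The wedge $K$ consists of the directions in $[\mu+\eta/2,\ \mu+\pi-\eta/2]$, and $K'$ of those in $[\mu'-\eta'/2,\ \mu'+\eta'/2]$. For $l>0$ the half-plane $H(a,b)$ in (\ref{e:cell}) is redundant. Indeed, the affine function $s\mapsto|s-b|^2-|s-a|^2$ equals $2lR'(\cos\zeta'-\cos\eta')>0$ at $v$. It increases strictly along both boundary rays of $K$ at the junction, where the rays point to the midpoints of the arcs $ap$ and $aq$, and hence does so nearby. The same argument applies to $B$, using $|w-a|^2-|w-b|^2=2lR(\cos\eta-\cos\zeta)>0$. Thus for $l>0$,
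\[
A=P\cap(v+K),\qquad B=Q\cap(w+K').
\]

\emph{Step 3: moving the corners with the wedges fixed.} For $l>0$, multiplying (\ref{e:sines}) by $e^{-i\eta'}$ and taking imaginary parts gives $R=l\sin\eta'/\sin(\eta'-\eta)$. Replace $(\vartheta,l,R)$ by $(w,\eta')$. Since $dw=l\,dl\,d\vartheta$ and $|\partial R/\partial\eta'|=l\sin\eta/\sin^2(\eta'-\eta)$,
\begin{equation}\label{e:jac}
d\vartheta\,dl\,dR=\frac{\sin\eta}{\sin^2(\eta'-\eta)}\,dw\,d\eta' .
\end{equation}
Let $u=e^{i\vartheta_0}$, let $\delta_1$ be small and let $0<t<\delta_1$. Restrict $\eta,\mu,\mu'$ to within $\delta_1$ of their values at the junction, and require
\[
\left|\frac{R_0(\eta'-\eta)}{t\sin\eta_0}-1\right|\le\delta_1,\qquad |v|\le\delta_1,\qquad |w-v-tu|\le\delta_1t .
\]
On this set $l/t-1$, $\vartheta-\vartheta_0$ and $R-R_0$ are all $O(\delta_1)$, uniformly in $t$, so the set lies in the box of Step 2. It is the product of a set of $(v,w)$ and a set of $(\eta,\eta',\mu,\mu')$. The latter coordinates determine $(K,K')$ and range over a set of measure at least $ct$. The factor in (\ref{e:jac}) is at least $ct^{-2}$.

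Let $\Pi_t$ be the law of $(P,Q,K,K')$ when $(\eta,\eta',\mu,\mu')$ and the remaining generators, in the coordinates of Step 1, are uniform on their ranges. We have proved (\ref{e:slide}) with $\delta_1$ in the limits of integration and the factor $ct^{-1}$. Taking $\delta\le\min(c,\delta_1)$ small enough for the conditions on areas, angles and $(P,Q)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vor}]
By (V1) the map is regular. By (V3) and Lemma \ref{l:vor}, each translate of $D$ supplies a pair that slides conditionally on the earlier pairs. This gives identification, by Theorem \ref{t:geom}(b), and condition (ii) of Theorem \ref{t:rate} with $\kappa=1$.

To verify (i), let $v\ne w$ be vertices with $|v-w|\le r\le1$. The vertex $v$ has three nearest generators $a,p,q$, at a common distance $R\le\ell_1$. Since $w$ is not their circumcenter, it has a nearest generator $b$ different from them. Then
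\begin{equation}\label{e:ann}
R\le|b-v|\le|b-w|+r\le|a-w|+r\le R+2r .
\end{equation}
Here $a$ lies in a set of area at most $Cn$, $p$ and $q$ lie within $2\ell_1$ of $a$, and $b$ lies in an annulus of area at most $Cr$ determined by $(a,p,q)$. By (V2), the expected number of such quadruples is at most $Cnr$. Each quadruple determines $v$, and boundedly many vertices lie within distance one of $v$. So $\E N(r)\le Cnr$, and Theorem \ref{t:rate}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lat}]
Take $d_0$ less than half the minimum distance of the lattice, so that (V1) and (V2) hold. If the lattice has an orthogonal basis, let $D$ be the interior of a large block of its rectangular cells. Disjoint translates of $D$ by lattice vectors contain independent configurations, with constant positive density near the unperturbed one. Hence (V3) holds.

For any other lattice we use the classical fact that the Voronoi cells are hexagons meeting in threes, so that no circle with empty interior passes through four lattice points. We claim that $N(r)=0$ whenever $d$ and $r$ are small enough. Otherwise (\ref{e:ann}) would hold along a sequence with $d,r\to0$. Translating $v$ into a fundamental domain and passing to a subsequence would give such a circle. By Lemma \ref{l:edge}, $\varphi_r$ is therefore invisible for a fixed small $r$. Theorem \ref{t:iff} shows that $\beta_x$ is not identified. The two models in (\ref{e:x}) have the same law, so $\calR\ge cr^\gamma$.
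\end{proof}

\section{Point-level treatment and count responses}\label{a:point}

\begin{proof}[Proof of Theorem \ref{t:point}]
Apply Lemma \ref{l:iv} with $\tau=\sum_i\Cov(U_i,X_i)$. Then $V=\tau\asymp I(R)$ and $|\sum_i\Cov(U_i,Z_{A_i})|\le L(1+R)^{-\gamma}\tau$. Since $0\le G_{ii}\le|A_i|^2$, we also have $I(R)\le C\sum_i|A_i|$. The upper bound follows.

For the lower bound we let confounding cancel the effect at low frequencies, a device also used by Huang (2026). Take $f_x=m_\nu$, $\beta_0=0$ and $\sigma^2=1$. Compare the model $\beta_x=0$, $Z=0$ with the model $\beta_x=\Delta$, $Z=-\Delta(X-X^{>R})$. Both belong to $\calM$ if $\Delta\le c(1+R)^{-\gamma}$. They give $X$ the same law, and their Kullback--Leibler divergence is $\Delta^2I(R)/2$. As in Section \ref{a:rate}, $\calR\ge c\min\{(1+R)^{-\gamma},I(R)^{-1/2}\}$ for every $R\ge0$. The first term decreases continuously from one to zero, and the second increases continuously to infinity. Choose $R$ where they are equal, or $R=0$ if $I(0)\le1$.

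It remains to evaluate $I(R)$ on a regular map, which is a form of Porod's law. For a region $A$, integrating over chords parallel to $h$ shows that $|A\setminus(A+h)|\le\ell_1|h|$ for all $h$, and $|A\setminus(A+h)|\ge\ell_0|h|$ for $|h|\le\ell_0$. Apply Plancherel's theorem to $1_A-1_{A+h}$ and average over $|h|\le r$. This gives
\begin{equation}\label{e:porod}
cr\le\int\min(1,r^2|\omega|^2)\,G_{AA}(\omega)\,d\omega\le Cr ,
\end{equation}
where the upper bound holds for all $r$ and the lower bound for $r\le\ell_0$. The upper bound implies $\int_{|\omega|>R}G_{AA}\le C/R$ and $\int_{|\omega|\le R}|\omega|^2G_{AA}\le CR$. For $R\ge1$ take $r=1/(bR)$ with $b$ a large constant. The ranges $|\omega|\le R$ and $|\omega|>b^2R$ each contribute at most $Cr/b$ to (\ref{e:porod}). Hence $\int_{R<|\omega|\le b^2R}G_{AA}\ge c/R$. Since $|A_i|\asymp1$, we obtain $I(R)\asymp nR^{-2\nu-3}$. Balancing the two terms gives $R=n^{1/(2\gamma+2\nu+3)}$ and the stated rate.
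\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
By (\ref{e:stein}), the law of the data determines $\lambda$ and then both integrals in (\ref{e:cov}). These are all that is used in the first half of the proof of Theorem \ref{t:iff}, which gives identification. Every upper bound above depends on the response model only through Lemma \ref{l:iv}, which was proved for counts as well.
\end{proof}

\end{document}
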